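\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\A}{\mathbf A}
\newcommand{\Z}{\mathbf Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}}
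\newcommand{\sE}{\mathscr E}
\DeclareMathOperator{\inv}{inv}

\title[Degrees of closed points on homogeneous spaces]
{Degrees of closed points on homogeneous spaces\\ and embedding problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a number field. We determine the sets of integers that occur as the
set of degrees of the closed points of a homogeneous space of $\SL_n$ over $k$
with finite solvable geometric stabilizer: they are exactly the nonempty sets of
positive integers stable under addition. Each of them occurs for a space that has
points in all completions of $k$ and whose stabilizer is nilpotent of class at
most~$2$. In particular, a homogeneous space can have an adelic point and a
zero-cycle of degree~$1$ while all its closed points have arbitrarily large
degree. The stabilizer can then be taken to be a $p$-group, for any prime~$p$.
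\end{abstract}

\maketitle

\section{Introduction}

An embedding problem with finite kernel over a number field $k$ has a weak
solution if and only if a certain homogeneous space of $\SL_n$ has a rational
point. Through this dictionary, much of inverse Galois theory falls under the
following conjecture of Colliot-Th\'el\`ene \cite{ct}.

\begin{conj}\label{conj:ct}
If $X$ is a smooth, proper, rationally connected variety over a number field $k$,
then $X(k)$ is dense in the Brauer--Manin set $X(\A_k)^{\Br(X)}$.
\end{conj}

Let $X$ be a smooth compactification of a homogeneous space $V$ of a connected
linear group. Conjecture~\ref{conj:ct} was proved by Sansuc \cite{sansuc} for
torsors and by Borovoi \cite{borovoi} for connected stabilizers. Suppose that the
ambient group is semisimple and simply connected and that the geometric
stabilizer is finite. The conjecture is then known for abelian stabilizers
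\cite{borovoi}, for supersolvable ones by Harpaz and Wittenberg \cite{hw}, and
for solvable ones by recent work of Demeio \cite{demeio}. Harpaz and Wittenberg
also proved the analogous statement for zero-cycles, with no restriction on the
stabilizer.

Both kinds of theorems give information on the set
\[
D(V)=\{[L:k]\ ;\ L/k \text{ a finite extension with } V(L)\neq\varnothing\}.
\]
The theorems on zero-cycles compute its greatest common divisor, and those on
rational points decide whether it contains $1$. Since only the former are
available for all stabilizers, it is natural to ask how far apart these two
questions are. Florence \cite{florence} found homogeneous spaces with finite
stabilizers that have a zero-cycle of degree $1$ and no rational point, and this
already happens over local fields. One could still hope that such behaviour is
purely local, and that a homogeneous space with an adelic point and a zero-cycle
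of degree $1$ has a rational point. This is so for finite abelian stabilizers
(Proposition~\ref{prop:abelian}). If it were so in general, the theorem of
\cite{hw} on zero-cycles would imply that the Brauer--Manin obstruction to the
Hasse principle is the only one for all homogeneous spaces of connected linear
groups.

We show that this hope fails as soon as the stabilizer has nilpotency class $2$,
and we determine exactly what can happen. By a \emph{semigroup} we mean a
nonempty set of positive integers stable under addition.

\begin{thmintro}\label{th:A}
Let $k$ be a number field and $D$ a set of positive integers. The following
conditions are equivalent:
\begin{enumerate}
\item[(i)] $D$ is a semigroup;
\item[(ii)] $D=D(V)$ for a homogeneous space $V$ of some $\SL_n$ over $k$ with
finite solvable geometric stabilizer;
\item[(iii)] $D=D(V)$ for a homogeneous space $V$ of some $\SL_n$ over $k$ whose
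geometric stabilizer is finite and nilpotent of class at most $2$, and such that
$V(k_v)\neq\varnothing$ for every place $v$ of $k$.
\end{enumerate}
If $D$ is a semigroup with greatest common divisor $1$ and $p$ is any prime
number, the stabilizer in \textup{(iii)} can be chosen to be a $p$-group.
\end{thmintro}

The semigroup of all integers $\geq d$ gives the following statement, in which
solutions of embedding problems are not required to be surjective.

\begin{cor*}
Let $k$ be a number field, $p$ a prime number and $d\geq 2$ an integer. There is
an embedding problem over $k$, with kernel a finite $p$-group of class $2$, that
is solvable over every completion of $k$, over an extension of degree $d$ and
over an extension of degree $d+1$, but over no extension of degree less than $d$.
\end{cor*}

The main content of Theorem~\ref{th:A} is the implication
(i)$\Rightarrow$(iii). The implication (ii)$\Rightarrow$(i) comes from a
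local--global principle in each degree, which we deduce from the theorems quoted
above by an argument of Liang \cite{liang}. Let $D^{\Br}(V)$ be the set of
integers $d\geq 1$ for which there is a family $(z_v)_v$ of \emph{effective}
zero-cycles of degree $d$ on the varieties $X_{k_v}$ that is orthogonal to
$\Br(X)$. This set is a semigroup containing $D(V)$.

\begin{thmintro}\label{th:B}
Let $V$ be a homogeneous space of a connected linear group over a number field.
The set $D^{\Br}(V)\setminus D(V)$ is finite. It is empty if the group is
semisimple and simply connected and the geometric stabilizer is finite and
solvable.
\end{thmintro}

These results fall short of the main open problems of the subject. They prove no
new case of Conjecture~\ref{conj:ct}, of its analogue for zero-cycles, or of the
inverse Galois problem, and they are more modest than the theorems of \cite{hw} on
which they rely. What they settle is the size of the gap between zero-cycles and
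rational points on these spaces.

\medskip
Let us describe the construction. We build an embedding problem whose solutions
over a finite extension $L/k$ assign to each place $w$ of $L$ above a fixed place
$v_0$ of $k$ one of finitely many prescribed vectors $b_1,\dots,b_r$. The
reciprocity law then says that these vectors, weighted by the local degrees, add
up to zero. The point is that $\{b_1,\dots,b_r\}$ can be an arbitrary subset of a
finite abelian $p$-group, and need not be a coset. To achieve this we use the
fact that the tame Hilbert symbol is an alternating form on a module of rank $2$.
Its Pl\"ucker relation turns linear conditions on cup-products, which a central
extension can impose, into quadratic conditions on their local invariants.

The idea of prescribing an arbitrary image for the Brauer--Manin evaluation map
appears, for conic bundles, in work of Berg, Pagano, Poonen, Stoll,
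Triantafillou, Viray and Vogt \cite{bppstvv}. The use of the cyclic subgroups of a
bicyclic Galois group in Lemma~\ref{lem:E} is classical in the arithmetic of tori
(see \cite{sansuc}). Failures of the Hasse principle for homogeneous spaces with
finite stabilizers go back to Borovoi and Kunyavski\u{\i} \cite{bk}. Linh
\cite{linh} has recently produced transcendental obstructions with stabilizers of
class $2$; see also \cite{linhwang} for zero-cycles. Degree sets of varieties over
henselian fields are studied by Creutz and Viray \cite{cv}.

\medskip
Theorem~\ref{th:B} is proved in \S\ref{sec:effective}. In \S\ref{sec:ep} we
recall how to pass from embedding problems to homogeneous spaces, and we treat
abelian kernels. The construction occupies \S\ref{sec:construction}, and
\S\ref{sec:end} completes the proof of Theorem~\ref{th:A}. The implication
(i)$\Rightarrow$(iii) does not depend on the preprint \cite{demeio}.

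\bigskip
\emph{Notation and terminology.}
Throughout, $k$ is a number field, $\bar k$ is an algebraic closure of $k$ and
$\Gamma=\Gal(\bar k/k)$. For a field $K$ containing $k$, we write $\Gamma_K$ for
its absolute Galois group. A choice of embedding of algebraic closures gives a
restriction map $\Gamma_K\to\Gamma$. We identify $H^2(K,\mu_N)$ with the
$N$-torsion subgroup of $\Br(K)$ and $H^1(K,\mu_N)$ with $K^*/K^{*N}$. We use
freely the exact sequence
\[
0\to\Br(L)\to\bigoplus_w\Br(L_w)\xrightarrow{\ \sum\inv_w\ }\mathbf Q/\Z\to 0
\]
for number fields $L$.

Following \cite{hw}, a finite group with an outer action of $\Gamma$ is
\emph{supersolvable} if it has a filtration by normal subgroups, stable under the
outer action, with cyclic successive quotients. This property is preserved by
finite products and by finite extensions of $k$.

If $V$ is a homogeneous space of positive dimension of a connected linear group,
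then $D(V)$ is also the set of degrees of the closed points of $V$. Indeed, if
$V(L)\neq\varnothing$, then $V_L$ is unirational, so the rational points of the
Weil restriction $R_{L/k}V_L$ are Zariski dense. They cannot all lie in the
finitely many subvarieties $R_{L'/k}V_{L'}$ with $k\subset L'\subsetneq L$.

\section{Effective zero-cycles and closed points}\label{sec:effective}

\subsection{Statements used}

We shall need the following three theorems.

\begin{thm}\label{th:points}
Let $X$ be a smooth compactification of a homogeneous space of a semisimple,
simply connected group over $k$, with finite geometric stabilizer. Then $X(k)$ is
dense in $X(\A_k)^{\Br(X)}$ if the stabilizer, with its outer Galois action, is
supersolvable \textup{\cite[Th\'eor\`eme~6.6]{hw}}, and more generally if it is
solvable \textup{\cite[Theorem~1.1]{demeio}}.
\end{thm}

\begin{thm}[\cite{hw}, first main theorem]\label{th:cycles}
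Let $X$ be a smooth compactification of a homogeneous space of a connected linear
group over $k$. If there is a family of local zero-cycles of degree $d$ orthogonal
to $\Br(X)$, then $X$ has a zero-cycle of degree $d$.
\end{thm}

\begin{thm}[{\cite[Proposition~3.1.1]{liang}}]\label{th:liang}
Let $X$ be a smooth, proper, rationally connected variety over $k$. There is a
finite Galois extension $k'/k$ such that for every finite extension $L/k$ linearly
disjoint from $k'$, the group $\Br(X_L)$ is generated by the images of $\Br(X)$
and $\Br(L)$.
\end{thm}

\subsection{Proof of Theorem~\ref{th:B}}

\begin{lem}\label{lem:fields}
Let $k'/k$ be a finite Galois extension, $S$ a finite set of places of $k$ and
$d\geq1$ an integer. For $v\in S$, let $L_v$ be an \'etale $k_v$-algebra of
degree $d$. There is a field extension $L/k$ of degree $d$, linearly disjoint from
$k'$, with $L\otimes_kk_v\simeq L_v$ for all $v\in S$.
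\end{lem}

\begin{proof}
Write $L_v=k_v[t]/(f_v)$ with $f_v$ monic. Pick a finite place $v'\notin S$
unramified in $k'$ and an Eisenstein polynomial $f_{v'}$ of degree $d$ over
$k_{v'}$. Let $f\in k[t]$ be monic of degree $d$ and close to $f_v$ for all
$v\in S\cup\{v'\}$. It is Eisenstein at the places of $k'$ above $v'$, hence
irreducible over $k'$. By Krasner's lemma, $L=k[t]/(f)$ has the required
completions.
\end{proof}

Let $V$ be as in Theorem~\ref{th:B} and let $X$ be a smooth projective
compactification of $V$. We begin with the second assertion, so we assume that
Theorem~\ref{th:points} applies. Let $d\in D^{\Br}(V)$ and let $(z_v)_v$ be a
family of effective zero-cycles of degree $d$ orthogonal to $\Br(X)$. Each $z_v$
is the cycle underlying a point $P_v\in X(L_v)$, for an \'etale $k_v$-algebra
$L_v$ of degree $d$.

As $X$ is rationally connected, $\Br(X)$ is generated by the image of $\Br(k)$
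and finitely many classes $\alpha_1,\dots,\alpha_m$. Choose a finite set $S$ of
places, containing the infinite ones, such that for $v\notin S$ the set $X(k_v)$
is nonempty and the $\alpha_i$ vanish on $X(K)$ for every finite extension
$K/k_v$. Apply Lemma~\ref{lem:fields} to the $L_v$ for $v\in S$ and to the field
$k'$ of Theorem~\ref{th:liang}. We obtain a field $L$ of degree $d$, and the
$P_v$ give points $Q_w\in X(L_w)$ for the places $w$ above $S$. Choose $Q_w$
arbitrarily at the other places. Since corestriction preserves local invariants,
\[
\sum_w\inv_w\alpha_i(Q_w)=\sum_{v\in S}\inv_v\alpha_i(z_v)
=\sum_{v}\inv_v\alpha_i(z_v)=0
\]
for all $i$. By Theorem~\ref{th:liang}, the point $(Q_w)_w$ belongs to
$X(\A_L)^{\Br(X_L)}$. This set is open, so it also contains a point with one
component in $V$. Theorem~\ref{th:points}, applied over $L$, now gives
$V(L)\neq\varnothing$. Thus $d\in D(V)$.

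For the first assertion we may assume that $\dim V>0$. Let $\delta$ be the least
positive degree of a zero-cycle on $X$. By Theorem~\ref{th:cycles}, it divides
every element of $D^{\Br}(V)$. By the moving lemma and Bertini's theorem, there is
a smooth, geometrically connected curve $C\subset X$ that meets $V$ and carries a
divisor of degree $\delta$. For every large multiple $d$ of $\delta$, the
Riemann--Roch theorem gives a morphism $C\to\mathbf P^1_k$ of degree $d$.
Hilbert's irreducibility theorem then gives a closed point of degree $d$ on
$C\cap V$. This proves Theorem~\ref{th:B}. \qed

\section{From embedding problems to homogeneous spaces}\label{sec:ep}

\subsection{The dictionary}

An \emph{embedding problem} over $k$ is an extension of profinite groups
\begin{equation}\label{eq:ep}
1\to G\to\sE\to\Gamma\to1
\end{equation}
with $G$ finite. It endows its kernel $G$ with an outer action of $\Gamma$. It is
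\emph{solvable} over a field $K\supset k$ if $\Gamma_K\to\Gamma$ lifts to a
continuous homomorphism $\Gamma_K\to\sE$. We write $D(\sE)$ for the set of degrees
of the finite extensions of $k$ over which it is solvable. The next lemma is well
known (see \cite{ps}, \cite{dla}).

\begin{lem}\label{lem:dictionary}
Given \eqref{eq:ep}, there is a homogeneous space $V$ of some $\SL_n$ over $k$,
with geometric stabilizer $G$ and the given outer action, such that for every
field $K\supset k$ one has $V(K)\neq\varnothing$ if and only if $\sE$ is solvable
over $K$.
\end{lem}

\begin{proof}
Choose an open normal subgroup $U\subset\sE$ with $U\cap G=1$. Put $H=\sE/U$ and
let $k_0$ be the fixed field of the image of $U$ in $\Gamma$. Then
$\sE=H\times_{\Gal(k_0/k)}\Gamma$. Embed $H$ in $\SL_n(k)$ and set
\[
V=(\SL_n\times_k\Spec(k_0))/H,
\]
where $H$ acts by right translations on the first factor and through
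$\Gal(k_0/k)$ on the second. Left translations make $V$ a homogeneous space, with
$V_{\bar k}\simeq\SL_{n,\bar k}/G$. Since $\SL_{n,\bar k}$ is simply connected,
the fundamental exact sequence of $V$ is \eqref{eq:ep}. A $K$-point of $V$ amounts
to an $H$-torsor over $K$ with equivariant maps to $\Spec(k_0)$ and to $\SL_n$. A
torsor with a map of the first kind exists exactly when $\sE$ is solvable over
$K$. A map of the second kind always exists, because $H^1(K,\SL_n)$ is trivial.
\end{proof}

\subsection{Abelian kernels}

The following proposition is not needed for Theorem~\ref{th:A}, but it shows that
the nilpotency class in condition (iii) cannot be lowered.

\begin{prop}\label{prop:abelian}
Let $\sE$ be an embedding problem with abelian kernel $M$, solvable over every
completion of $k$. Then $D(\sE)$ is the set of positive multiples of the order of
its class $\eta\in H^2(k,M)$.
\end{prop}

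\begin{proof}
The problem is solvable over $K$ if and only if $\eta_K=0$. Hence
$\eta\in\Sha^2(k,M)$, and corestriction shows that $d\eta=0$ for all
$d\in D(\sE)$.

Conversely, suppose that $d\eta=0$. Let $M'=\Hom(M,\bar k^*)$ and let $k'$ be the
splitting field of $M'$. By Lemma~\ref{lem:fields}, there is an extension $L/k$ of
degree $d$, linearly disjoint from $k'$, in which the places ramified in $k'$
split completely. The extensions $k'/k$ and $k'L/L$ have the same Galois group.
They also have the same decomposition subgroups, namely all cyclic subgroups and
the decomposition subgroups of $k'/k$ at the ramified places. Now $\Sha^1(k,M')$
is the subgroup of $H^1(\Gal(k'/k),M')$ consisting of the classes that vanish on
all decomposition subgroups, and likewise over $L$. Therefore restriction is an
isomorphism $\Sha^1(k,M')\to\Sha^1(L,M')$. For $c\in\Sha^1(k,M')$, the
Poitou--Tate pairings satisfy
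$\langle\eta_L,c_L\rangle=\langle d\eta,c\rangle=0$. The pairing over $L$ is
perfect \cite[Theorem~8.6.7]{nsw}, so $\eta_L=0$.
\end{proof}

\section{Prescribing local invariants}\label{sec:construction}

\subsection{Statement}

In this section $p$ is a prime number, $n>1$ is a power of $p$ and $N=n^2$. We fix
integers $r\geq1$, $s\geq0$ and vectors
\[
b_i=(b_{i1},\dots,b_{is})\in(\Z/n\Z)^s,\qquad 1\leq i\leq r.
\]
Let $D(b)$ be the set of positive integers of the form $m_1+\dots+m_r$, where the
$m_i$ are nonnegative integers such that $\sum_i m_ib_i=0$. We also fix a finite
place $v_0$ of $k$ whose residue field has cardinality congruent to $1$ modulo
$2N$. Thus $v_0\nmid 2p$ and $\mu_{2N}\subset k_{v_0}$.

\begin{prop}\label{prop:main}
Let $L_1,\dots,L_u$ be finite extensions of $k$ in which $v_0$ splits completely
and whose degrees belong to $D(b)$. There is an embedding problem $\sE$ over $k$
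such that:
\begin{enumerate}
\item[(i)] its kernel is a $p$-group of class at most $2$, supersolvable as a
group with an outer action of $\Gamma$;
\item[(ii)] it is solvable over every completion of $k$;
\item[(iii)] it is solvable over $L_1,\dots,L_u$;
\item[(iv)] $D(\sE)\subset D(b)$.
\end{enumerate}
\end{prop}

Choose a finite place $v_1\neq v_0$ of $k$. Let $\beta\in H^2(k,\mu_N)$ be the
class with invariant $1/N$ at $v_0$, invariant $-1/N$ at $v_1$ and invariant $0$
elsewhere. For a field $K\supset k$, a \emph{tuple over $K$} will mean a family
\[
x_1,\dots,x_r\in H^1(K,\Z/N\Z),\qquad y_1,\dots,y_r\in H^1(K,\mu_N).
\]
To a tuple we attach the classes
\begin{equation}\label{eq:I}
x_i\smile x_j\quad(i<j),\qquad x_i\smile y_j\quad(i<j),\qquad
\sum_{i=1}^r x_i\smile y_i-\beta_K,
\end{equation}
which lie in $H^2(K,\Z/N\Z)$ or in $H^2(K,\mu_N)$, and the classes
\begin{equation}\label{eq:II}
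\alpha_l=\sum_{i=1}^r nb_{il}\,(x_i\smile y_i)\in H^2(K,\mu_N),
\qquad 1\leq l\leq s.
\end{equation}
Here $nb_{il}$ is a well-defined element of $\Z/N\Z$, and $n\alpha_l=0$. The
embedding problem will express the existence of a tuple for which the classes
\eqref{eq:I} vanish over a certain field $F$ and the classes \eqref{eq:II} vanish
over a certain \'etale algebra $E$.

\subsection{A local computation}

\begin{lem}\label{lem:local}
Let $K/k_{v_0}$ be an extension of finite degree $e$. Consider a tuple over $K$
for which the classes \eqref{eq:I} vanish. There is an index $i\in\{1,\dots,r\}$
such that
\[
\inv_K\alpha_l=\frac{e\,b_{il}}{n}\qquad\text{for all } l\in\{1,\dots,s\}.
\]
\end{lem}

\begin{proof}
Identify $\Z/N\Z$ with $\mu_N$ over $K$. The $x_i$ and $y_i$ become elements of
$K^*/K^{*N}$, which is a free $\Z/N\Z$-module of rank $2$. The formula
$\inv_K(x\smile y)=\langle x,y\rangle/N$ defines a bilinear form on this module
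with values in $\Z/N\Z$. It is alternating, since
$\langle x,x\rangle=\langle x,-1\rangle$ and $-1$ is an $N$-th power in $K$. It is
therefore a multiple of the determinant, and it satisfies the Pl\"ucker relation
\[
\langle x_i,y_i\rangle\langle x_j,y_j\rangle
-\langle x_i,x_j\rangle\langle y_i,y_j\rangle
+\langle x_i,y_j\rangle\langle y_i,x_j\rangle=0.
\]
Put $t_i=\langle x_i,y_i\rangle$. As $\inv_K\beta_K=e/N$, the vanishing of the
classes \eqref{eq:I} gives
\[
t_it_j=0\quad\text{for } i<j,\qquad t_1+\dots+t_r=e
\]
in $\Z/n^2\Z$. Since $n$ is a prime power, the first equations show that at most
one of the $t_j$ is nonzero modulo $n$. So there is an $i$ with
$t_j\equiv0\pmod n$ for all $j\neq i$, and then $t_i\equiv e\pmod n$. The lemma
follows from the equality $\inv_K\alpha_l=\sum_jb_{jl}t_j/n$.
\end{proof}

\subsection{Global preliminaries}

We use two forms of the Grunwald--Wang theorem (see \cite[Chapter~X]{at}). First,
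since $v_0\nmid 2$, the map $H^1(k,\Z/n\Z)\to H^1(k_{v_0},\Z/n\Z)$ is surjective.
Secondly, given finitely many finite places $w$ of a number field and positive
integers $n_w$, there is a cyclic extension with local degree $n_w$ at each $w$
whose degree is the least common multiple of the $n_w$.

\begin{lem}\label{lem:E}
There is a finite product $E$ of abelian extensions of $k$ of $p$-power degree
such that:
\begin{enumerate}
\item[(a)] for every place $v\neq v_0$, one of the factors of $E\otimes_kk_v$ is
$k_v$;
\item[(b)] every factor of $E\otimes_kk_{v_0}$ has degree divisible by $n$ over
$k_{v_0}$.
\end{enumerate}
\end{lem}

\begin{proof}
The field $k_{v_0}$ has a Galois extension with group $(\Z/n\Z)^2$. Hence there is
a Galois extension $K/k$ with group $(\Z/n\Z)^2$ whose decomposition group at
$v_0$ is the whole group. Only finitely many places have a noncyclic decomposition
group in $K/k$, and they are finite places. Let $E_0/k$ be a cyclic extension of
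degree $n$, with local degree $n$ at $v_0$ and local degree $1$ at all the other
places of this kind. Set
\[
E=E_0\times\prod_CK^C,
\]
where $C$ ranges over the cyclic subgroups of $\Gal(K/k)$. A place with cyclic
decomposition group $C$ splits completely in $K^C$. This gives (a). The algebra
$K^C\otimes_kk_{v_0}$ is a field of degree $n^2/|C|$, and $|C|$ divides $n$. This
gives (b).
\end{proof}

We fix such an algebra $E$.

\begin{lem}\label{lem:tuple}
Let $L/k$ be a finite extension in which $v_0$ splits completely, with
$[L:k]\in D(b)$. There is a tuple over $L$ for which the classes \eqref{eq:I}
vanish over $L_w$ for all $w\mid v_0$ and the classes \eqref{eq:II} vanish over
$E\otimes_kL$.
\end{lem}

\begin{proof}
Write $[L:k]=\sum_im_i$ with $m_i\geq0$ and $\sum_im_ib_i=0$. Partition the places
of $L$ above $v_0$ into possibly empty sets $P_1,\dots,P_r$ of cardinalities
$m_1,\dots,m_r$. Pick a finite place $w_1\nmid v_0$ of $L$. Let
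$\gamma_i\in\Br(L)$ be the class with invariant $1/N$ at the places of $P_i$,
invariant $-m_i/N$ at $w_1$ and invariant $0$ elsewhere.

Let $M_i/L$ be a cyclic extension of degree $N$, with local degree $N$ at the
places of $P_i\cup\{w_1\}$ and local degree $1$ at the other places above $v_0$.
Let $x_i\in H^1(L,\Z/N\Z)$ be a character defining it. The field $M_i$ splits
$\gamma_i$, so $\gamma_i=x_i\smile y_i$ for some $y_i\in L^*$. This equality is
unaffected if $y_i$ is multiplied by a norm from $M_i$. The places above $v_0$
outside $P_i$ split completely in $M_i$. By weak approximation in $M_i$, we can
therefore assume that $y_i$ is an $N$-th power at these places.

Let $w\in P_i$. For every $j\neq i$, both $x_j$ and $y_j$ vanish over $L_w$. Hence
every cup-product involving two different indices vanishes over $L_w$. Moreover
$\sum_j\gamma_j$ and $\beta_L$ both have invariant $1/N$ at $w$. Thus all the
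classes \eqref{eq:I} vanish over $L_w$.

The invariant of $\alpha_l=\sum_inb_{il}\gamma_i$ at $w_1$ is
$-\sum_im_ib_{il}/n=0$. So $\alpha_l$ is locally trivial at all places not above
$v_0$. It is killed by $n$, and $L_w=k_{v_0}$ for $w\mid v_0$. By
Lemma~\ref{lem:E}(b), its image in the Brauer group of each factor of
$E\otimes_kL$ is everywhere locally trivial, hence zero.
\end{proof}

For each $h\in\{1,\dots,u\}$, we fix a tuple over $L_h$ as in
Lemma~\ref{lem:tuple}. The field $F$ is chosen after these tuples. This is why we
did not have to control the classes \eqref{eq:I} away from $v_0$.

\begin{lem}\label{lem:F}
There is a cyclic extension $F_1/k$ of $p$-power degree such that the field
$F=F_1(\mu_{2N})$ has the following properties:
\begin{enumerate}
\item[(a)] the place $v_0$ splits completely in $F$;
\item[(b)] the class $\beta$ vanishes over $F\otimes_kk_v$ for all $v\neq v_0$;
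\item[(c)] for each $h$, the classes \eqref{eq:I} of the chosen tuple over $L_h$
vanish over $F\otimes_kL_h$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R$ range over the finitely many field factors of the algebras
$k(\mu_{2N})\otimes_kL_h$. These fields are totally imaginary, and
$\Z/N\Z\simeq\mu_N$ over each of them. The images of the classes \eqref{eq:I} over
the fields $R$ are thus finitely many Brauer classes, killed by $N$ and trivial at
the places above $v_0$. Choose a finite set $\Sigma$ of finite places of $k$, with
$v_1\in\Sigma$ and $v_0\notin\Sigma$, such that all these classes are locally
trivial at the places not above $\Sigma$.

Choose $a$ with $p^a\geq N$ and $p^a\geq N[R:k]$ for all $R$. Let $F_1/k$ be
cyclic of degree $p^a$, with local degree $p^a$ at the places of $\Sigma$ and
local degree $1$ at $v_0$. Then (a) and (b) hold. At a place of $R$ above
$\Sigma$, the local degree of $RF_1/R$ is a power of $p$ which is at least
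$p^a/[R:k]$, so it is a multiple of $N$. Our Brauer classes therefore become
everywhere locally trivial over $RF_1$, and hence trivial. Every factor of
$F\otimes_kL_h$ is such a compositum $RF_1$, so (c) holds.
\end{proof}

\subsection{Construction of the embedding problem}

Let $A$ be the $\Gamma$-module $(\Z/N\Z)^r\oplus\mu_N^{\oplus r}$ and let
$\Delta=A\rtimes\Gamma$. The projections of $\Delta$ to the summands of $A$ are
$1$-cocycles. They define classes
\[
\xi_i\in H^1(\Delta,\Z/N\Z),\qquad \eta_i\in H^1(\Delta,\mu_N).
\]
For a field $K\supset k$, the lifts $\sigma:\Gamma_K\to\Delta$ of
$\Gamma_K\to\Gamma$ correspond to the elements of $Z^1(K,A)$. Hence
$(\sigma^*\xi_i,\sigma^*\eta_i)_i$ is a tuple over $K$, and every tuple arises in
this way.

For a finite $\Gamma$-module $M$ and an \'etale $k$-algebra $T$, let $I_T(M)$ be
the $\Gamma$-module of maps $\Hom_k(T,\bar k)\to M$. By Shapiro's lemma,
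$H^2(K,I_T(M))=H^2(T\otimes_kK,M)$, and the inclusion $M\to I_T(M)$ of the
constant maps induces restriction from $K$ to $T\otimes_kK$. Put
\[
M_1=\Big(\bigoplus_{i<j}(\Z/N\Z\oplus\mu_N)\Big)\oplus\mu_N,\qquad
M_2=\mu_N^{\oplus s},\qquad Z=I_F(M_1)\oplus I_E(M_2).
\]
Apply the formulas \eqref{eq:I} and \eqref{eq:II} to the $\xi_i$, the $\eta_i$ and
the inflation of $\beta$. We obtain elements of $H^2(\Delta,M_1)$ and
$H^2(\Delta,M_2)$, and hence a class $c\in H^2(\Delta,Z)$. Let
\[
1\to Z\to\sE\to\Delta\to1
\]
be an extension of profinite groups with class $c$. The composite map
$\sE\to\Delta\to\Gamma$ is our embedding problem.

A lift $\sigma:\Gamma_K\to\Delta$ can be lifted to $\sE$ if and only if
$\sigma^*c=0$. We have therefore arranged the following, for every field
$K\supset k$:
\begin{equation}\label{eq:star}
\parbox{.84\textwidth}{\emph{$\sE$ is solvable over $K$ if and only if there is a
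tuple over $K$ for which the classes \eqref{eq:I} vanish over $F\otimes_kK$ and
the classes \eqref{eq:II} vanish over $E\otimes_kK$.}}
\end{equation}

\subsection{Proof of Proposition~\ref{prop:main}}

(i) The group $A$ acts trivially on $Z$. So the kernel $G$ of $\sE\to\Gamma$ is a
central extension of $A$ by $Z$, and it is a $p$-group of class at most $2$. The
outer action of $\Gamma$ on $G$ induces the given actions on $Z$ and $A$. By the
choice of $E$ and $F$, these actions factor through a finite abelian group whose
prime-to-$p$ part has exponent dividing $p-1$. All simple representations of such
a group over $\mathbf F_p$ have dimension $1$. Hence $Z$ and $A$ have filtrations
by submodules with successive quotients of order $p$. The submodules of $Z$, and
the inverse images in $G$ of the submodules of $A$, are normal in $\sE$. Thus $G$
is supersolvable.

(ii) We use \eqref{eq:star}. For $v\neq v_0$, the zero tuple over $k_v$ satisfies
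the conditions, by Lemma~\ref{lem:F}(b). Over $k_{v_0}$, take for $x_1$ an
unramified character of order $N$, choose $y_1$ with
$\inv_{v_0}(x_1\smile y_1)=1/N$, and take $x_i=0$, $y_i=0$ for $i>1$. The classes
\eqref{eq:I} vanish. The classes \eqref{eq:II} are killed by $n$, so they vanish
over $E\otimes_kk_{v_0}$ by Lemma~\ref{lem:E}(b).

(iii) This follows from \eqref{eq:star}, Lemma~\ref{lem:tuple} and
Lemma~\ref{lem:F}(c).

(iv) Let $L/k$ be any finite extension over which $\sE$ is solvable, and choose a
tuple over $L$ as in \eqref{eq:star}. Let $w$ be a place of $L$.

If $w\nmid v_0$, then $L_w$ is a factor of $E\otimes_kL_w$ by
Lemma~\ref{lem:E}(a). Hence $\inv_w\alpha_l=0$ for all $l$.

If $w\mid v_0$, then $L_w$ is a factor of $F\otimes_kL_w$ by
Lemma~\ref{lem:F}(a). Hence the classes \eqref{eq:I} vanish over $L_w$.
Lemma~\ref{lem:local} gives an index $i(w)$ such that
$\inv_w\alpha_l=[L_w:k_{v_0}]\,b_{i(w)l}/n$ for all $l$.

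The reciprocity law for $\alpha_1,\dots,\alpha_s\in\Br(L)$ now reads
\[
\sum_{w\mid v_0}[L_w:k_{v_0}]\,b_{i(w)}=0\quad\text{in }(\Z/n\Z)^s.
\]
Let $m_i$ be the sum of the degrees $[L_w:k_{v_0}]$ over the places $w\mid v_0$
with $i(w)=i$. Then $\sum_im_i=[L:k]$ and $\sum_im_ib_i=0$, so
$[L:k]\in D(b)$. \qed

\section{Degrees of closed points}\label{sec:end}

\subsection{End of the proof of Theorem~\ref{th:A}}

The implication (iii)$\Rightarrow$(ii) is trivial. The implication
(ii)$\Rightarrow$(i) follows from Theorem~\ref{th:B}, since $D^{\Br}(V)$ is a
semigroup. It remains to prove (i)$\Rightarrow$(iii) and the last assertion.

Let $D$ be a semigroup, $m$ its greatest common divisor and $p$ a prime number.
The semigroup $D$ is generated by finitely many elements $d_1,\dots,d_u$ and
contains all large multiples of $m$. Choose a power $n>1$ of $p$ such that $D$
contains every multiple of $m$ that is $\geq n$.

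We define finitely many families of vectors. For the first one, consider the free
$\Z/n\Z$-module
\[
B=\bigoplus_{h=1}^u\ (\Z/n\Z)^{d_h}\big/\langle(1,\dots,1)\rangle .
\]
Let $b^{(0)}=(b_{h,j})$ be the family of the images in $B$ of the standard basis
vectors, where $1\leq h\leq u$ and $1\leq j\leq d_h$. A relation
$\sum m_{h,j}b_{h,j}=0$ holds if and only if, for each $h$, the integers
$m_{h,1},\dots,m_{h,d_h}$ are congruent to one another modulo $n$. In particular
$d_h\in D(b^{(0)})$ for all $h$. If the $m_{h,j}$ are nonnegative and their sum is
less than $n$, these congruences are equalities. The sum is then a linear
combination of the $d_h$ with nonnegative integer coefficients. Hence
\begin{equation}\label{eq:small}
D(b^{(0)})\subset D\cup\{d\in\Z\ ;\ d\geq n\}.
\end{equation}
Next, for each prime $\ell$ dividing $m$, let $\ell^{a}$ be the largest power of
$\ell$ dividing $m$. Let $b^{(\ell)}$ be the family consisting of the single
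vector $1\in\Z/\ell^a\Z$. Then $D(b^{(\ell)})$ is the set of positive multiples of
$\ell^a$, and it contains all the $d_h$.

By Chebotarev's theorem, there is a finite place $v_0$ of $k$ whose residue field
has cardinality congruent to $1$ modulo $2n^2m^2$. By Lemma~\ref{lem:fields},
there are extensions $L_h/k$ of degree $d_h$ in which $v_0$ splits completely.
Apply Proposition~\ref{prop:main}, with this place and these fields, to $b^{(0)}$
and to each $b^{(\ell)}$. Let $\sE$ be the fibre product over $\Gamma$ of the
resulting embedding problems. It is solvable over a field if and only if each of
its factors is.

The kernel of $\sE$ is supersolvable and nilpotent of class at most $2$, and it is
a $p$-group if $m=1$. The problem $\sE$ is solvable over all completions of $k$
and over $L_1,\dots,L_u$. Every element of $D(\sE)$ is a multiple of $m$ and
belongs to $D(b^{(0)})$. By \eqref{eq:small} and the choice of $n$, we get
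\[
\{d_1,\dots,d_u\}\subset D(\sE)\subset D.
\]
Let $V$ be the homogeneous space attached to $\sE$ by Lemma~\ref{lem:dictionary}.
By Theorem~\ref{th:B}, of which only the supersolvable case is needed here, the
set $D(V)=D(\sE)$ is a semigroup. It contains the generators of $D$, so
$D(V)=D$. This proves Theorem~\ref{th:A}. \qed

\medskip
The corollary stated in the introduction is given by the embedding problem $\sE$
just constructed, for $D=\{d,d+1,d+2,\dots\}$. Its kernel is not abelian, by
Proposition~\ref{prop:abelian}.

\subsection{Complements}

\begin{example}
Take $n=3$, $s=1$, $b_1=1$ and $b_2=-1$, so that $D(b)$ is the set of integers
$\geq2$. Apply Proposition~\ref{prop:main} with a quadratic field $L_1$ and a
cubic field $L_2$. The resulting homogeneous space has a $3$-group as stabilizer,
points in all completions, a quadratic point and a cubic point. A rational point
would give a class in $\Br(k)$ with invariant $\pm1/3$ at $v_0$ and invariant $0$
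elsewhere, which is impossible. This example uses only class field theory and
Lemma~\ref{lem:dictionary}.
\end{example}

\begin{rmk}
The proof of the second assertion of Theorem~\ref{th:B} applies to any smooth,
proper, rationally connected variety that satisfies Conjecture~\ref{conj:ct} over
all finite extensions of $k$. That conjecture thus predicts that the degrees of
the extensions over which such a variety has a point always form a semigroup.
Theorem~\ref{th:A} shows, unconditionally, that no further restriction can hold,
even in the presence of an adelic point. For homogeneous spaces with nonsolvable
finite stabilizers, we do not know whether the finite set
$D^{\Br}(V)\setminus D(V)$ is always empty.
\end{rmk}

\end{document}
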